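\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cgw}{\operatorname{cgw}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}

\title{Short commutative decompositions of infinite symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The commutative subgroup width of a group is the least number of abelian
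subgroups whose product is the whole group. Elliott and Levine recently proved
that the width of \(\Sym(\N)\) lies between \(4\) and \(9\). We give a short,
self-contained proof of their theorem, which also lowers the upper bound to
\(7\). A variant shows that every infinite symmetric group has width at most
\(8\).
\end{abstract}

\maketitle

\section{Introduction}

The \emph{commutative subgroup width} \(\cgw(G)\) of a group \(G\) is the least
\(n\) for which \(G=A_1A_2\cdots A_n\) with \(A_1,\ldots,A_n\) abelian subgroups
of \(G\), and is \(\infty\) when no such factorisation exists. Insisting on
cyclic factors gives the more familiar property of \emph{bounded generation},
which holds for instance in \(\operatorname{SL}_n(\Z)\) when \(n\geq 3\)
\cite{CarterKeller}.

An infinite symmetric group \(\Sym(X)\) is uncountable, and so cannot be
boundedly generated. Nevertheless, Ab\'ert \cite{Abert} found that its
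commutative subgroup width is finite, and Seress \cite{Seress} showed that
\(14\) factors suffice. At least \(3\) are needed, because a product of two
abelian subgroups is metabelian by It\^o's theorem \cite{Ito}. Elliott and
Levine \cite[Theorem A]{EL} then proved that \(4\leq\cgw(\Sym(\N))\leq 9\). Our
aim is to give a simpler proof of that theorem. The simplification also saves
two factors.

\begin{thmA}
\(4\leq \cgw(\Sym(\N))\leq 7\).
\end{thmA}

The upper bound of \(9\) in \cite{EL} holds whenever \(|X|\) is a regular
cardinal. Changing one step of our argument covers singular cardinals too.

\begin{thmB}
\(\cgw(\Sym(X))\leq 8\) for every infinite set \(X\).
\end{thmB}

The lower bound in \cite{EL} is obtained by treating separately the cases in
which the outer factors of \(ABC\) do or do not have infinite orbits, using the
Baire Category Theorem and a series of counting estimates. We keep the use of
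Baire category, and Case 1 of Lemma~\ref{lem:nowhere} adapts the closing
argument of \cite[Proposition 3.8]{EL}. Our new step is to pass to subgroups of
countable index in \(A\) and \(C\). One lemma then deals with all the orbit
structures, and no estimates are required.

For the upper bound we follow the plan of \cite{EL}: first arrange that a
permutation fixes a prescribed set pointwise, and then factorise the pointwise
stabiliser of that set. These steps cost four and five factors in \cite{EL},
and three and four here. For the first we use a triangular grid; playing a
partition with finite blocks against one with infinite blocks is an idea from
\cite[Lemma 3.11]{EL}. For the second we apply the Eilenberg--Mazur swindle to a
lemma of Seress, reproved below as Lemma~\ref{lem:diagonal}. Sliding the rows
and columns of a grid goes back to Ab\'ert and Keleti \cite{AbertKeleti}.

Section~\ref{sec:top} contains the little topology that we need.
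Theorem A is proved in Section~\ref{sec:sym} and Theorem B in
Section~\ref{sec:larger}. None of the proofs depends on the results cited above.

\section{A Little Topology}\label{sec:top}

Maps act on the right throughout, and \(0\in\N\). For a set \(Y\) of points and
a set \(S\) of permutations we put \(YS=\{ys\mid y\in Y,\ s\in S\}\); thus
\(xA\) is the orbit of \(x\) under a group \(A\). A \emph{finite partial
permutation} is a bijection between two finite subsets of \(\N\). The following
definition is the usual one for the topology of pointwise convergence.

\begin{defn}
A set \(S\subseteq\Sym(\N)\) is \emph{nowhere dense} if every finite partial
permutation \(p\) extends to a finite partial permutation \(p'\) which no
element of \(S\) extends.
\end{defn}

If \(S\) is nowhere dense and \(a,c\in\Sym(\N)\), then \(aSc\) is nowhere dense,
as one sees by applying the definition to \(a^{-1}pc^{-1}\). We need only the
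following case of the Baire Category Theorem.

\begin{prop}\label{prop:baire}
\(\Sym(\N)\) is not a union of nowhere dense sets \(S_0,S_1,S_2,\ldots\).
\end{prop}

\begin{proof}
Start with \(p_0=\varnothing\). Given \(p_n\), extend it to a finite partial
permutation which no element of \(S_n\) extends, and then further to a finite
partial permutation \(p_{n+1}\) having \(n\) in both its domain and its image.
The union of the \(p_n\) is a permutation lying in no \(S_n\).
\end{proof}

\section{The Symmetric Group on \(\N\)}\label{sec:sym}

We begin with the lower bound. The first lemma provides us with finite orbits,
and the second shows how to use them.

\begin{lemma}\label{lem:index}
Every abelian group \(A\leq\Sym(\N)\) has a subgroup of at most countable index
with infinitely many finite orbits.
\end{lemma}

\begin{proof}
If all orbits of \(A\) are finite, take \(A\) itself. Otherwise some orbit
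\(xA\) is infinite. The stabiliser of \(x\) has index \(|xA|\), and it fixes
every point of \(xA\) because \(A\) is abelian.
\end{proof}

\begin{lemma}\label{lem:nowhere}
Let \(A,B,C\leq\Sym(\N)\). If \(B\) is abelian and each of \(A\) and \(C\) has
infinitely many finite orbits, then \(ABC\) is nowhere dense.
\end{lemma}

\begin{proof}
Let \(p\) be a finite partial permutation. Let \(U\) be the union of the finite
\(A\)-orbits that miss \(\dom(p)\), and let \(W\) be the union of the finite
\(C\)-orbits that miss \(\im(p)\). Both sets are infinite. It is enough to find
an injection \(q\) from a finite subset of \(U\) into \(W\) which no element of
\(ABC\) extends, since we can then take \(p'=p\cup q\).

\smallskip
\emph{Case 1: there are \(x,y\in U\) in different \(A\)-orbits with
\(y=x\beta\) for some \(\beta\in B\).}
Choose any injection \(r\colon xA\to W\). The set \(F=(xA)rC\beta\) is finite,
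and hence so is \(FC\cap W=(F\cap W)C\). We can therefore extend \(r\) to an
injection \(q\colon xA\cup yA\to W\) which maps \(yA\) outside \(FC\).

Suppose that \(abc\in ABC\) extends \(q\). Then \(xbc=(xa^{-1})abc\in(xA)r\), so
\(xb\in(xA)rC\). As \(B\) is abelian,
\[yb=x\beta b=xb\beta\in F.\]
Thus \((ya^{-1})q=ybc\in FC\), contrary to the choice of \(q\).

\smallskip
\emph{Case 2: no \(B\)-orbit meets two different \(A\)-orbits in \(U\).}
Fix \(z\in W\). The set \(U\cap zBA=(U\cap zB)A\) is empty or a single finite
\(A\)-orbit. So there is a bijection \(q\) from a subset of \(U\setminus zBA\)
onto the finite set \(zC\). If \(abc\in ABC\) extends \(q\), then
\((zc)q^{-1}=zb^{-1}a^{-1}\in zBA\), contrary to the choice of \(\dom(q)\).
\end{proof}

\begin{prop}\label{prop:lower}
\(\cgw(\Sym(\N))\geq 4\).
\end{prop}

\begin{proof}
Let \(A,B,C\leq\Sym(\N)\) be abelian (possibly trivial), and take \(A_0\leq A\)
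and \(C_0\leq C\) as in Lemma~\ref{lem:index}. Then \(ABC\) is the union of
countably many sets \(a(A_0BC_0)c\), where \(a\) and \(c\) run over coset
representatives. These sets are nowhere dense by Lemma~\ref{lem:nowhere}, so
\(ABC\neq\Sym(\N)\) by Proposition~\ref{prop:baire}.
\end{proof}

We turn to the upper bound, where all the abelian groups come from one
construction. Given a partition of a set \(X\), make each block into an abelian
group, and let the unrestricted direct product of these groups act on \(X\) by
translating each block. We call the resulting abelian subgroup of \(\Sym(X)\) a
\emph{slide group} of the partition. The property we use is this:
\begin{quote}
\emph{if at most one point is chosen from each block, then some element of the
slide group sends every chosen point to any prescribed point of its own block.}
\end{quote}
The next lemma is due to Seress \cite[Lemma 3]{Seress}; see also
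\cite[Lemma 3.9]{EL}.

\begin{lemma}\label{lem:diagonal}
Let \(Y\) and \(Z\) be disjoint infinite sets with \(|Y|=|Z|\). There are
abelian groups \(H,V\leq\Sym(Y\cup Z)\) such that every permutation of \(Y\)
extends to an element of \(HV\).
\end{lemma}

\begin{proof}
Identify \(Y\cup Z\) with \(Y\times Y\) so that \(y\in Y\) corresponds to
\((y,y)\). Let \(H\) and \(V\) be slide groups of the partitions by first and by
second coordinate, respectively. For \(f\in\Sym(Y)\), some \(h\in H\) sends
every \((y,y)\) to \((y,yf)\). These images have distinct second coordinates,
so some \(v\in V\) sends every \((y,yf)\) to \((yf,yf)\).
\end{proof}

The extension in Lemma~\ref{lem:diagonal} permutes \(Z\) in a way that we do not
control. We can undo this by applying the lemma again, which disturbs a third
set, and so on for ever. Alternate corrections have disjoint supports, so they
can be made simultaneously. As usual, \(D\subseteq X\) is called a \emph{moiety}
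if \(|D|=|X\setminus D|=|X|\).

\begin{lemma}\label{lem:swindle}
If \(D\) is a moiety of an infinite set \(X\), then the pointwise stabiliser of
\(D\) in \(\Sym(X)\) is contained in a product of four abelian subgroups of
\(\Sym(X)\).
\end{lemma}

\begin{proof}
Put \(X_0=X\setminus D\), and partition \(D\) into sets \(X_1,X_2,\ldots\) of
cardinality \(|X|\). Let \(H_n,V_n\leq\Sym(X_n\cup X_{n+1})\) be given by
Lemma~\ref{lem:diagonal} with \(Y=X_n\) and \(Z=X_{n+1}\). The sets
\(X_n\cup X_{n+1}\) with \(n\) even are pairwise disjoint, so the unrestricted
products
\[H_{\mathrm{even}}=\prod_{n\text{ even}}H_n\quad\text{and}\quad
V_{\mathrm{even}}=\prod_{n\text{ even}}V_n\]
are abelian subgroups of \(\Sym(X)\). Define \(H_{\mathrm{odd}}\) and
\(V_{\mathrm{odd}}\) in the same way, acting trivially on \(X_0\).

Let \(f\) fix \(D\) pointwise. Choose \(w_0\in H_0V_0\) agreeing with \(f\) on
\(X_0\), and then recursively \(w_n\in H_nV_n\) agreeing with \(w_{n-1}^{-1}\)
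on \(X_n\). This is possible because each \(w_n\) permutes \(X_n\), and
therefore also permutes \(X_{n+1}\). Put
\[u=(w_n)_{n\text{ even}}\in H_{\mathrm{even}}V_{\mathrm{even}}
\quad\text{and}\quad
u'=(w_n)_{n\text{ odd}}\in H_{\mathrm{odd}}V_{\mathrm{odd}}.\]
On \(X_0\), the product \(uu'\) agrees with \(f\). On \(X_n\) with \(n\geq1\),
one of \(u,u'\) acts as \(w_{n-1}\) and the other as \(w_n\), so \(uu'\) is the
identity there. Hence
\(f=uu'\in H_{\mathrm{even}}V_{\mathrm{even}}H_{\mathrm{odd}}V_{\mathrm{odd}}\).
\end{proof}

Three more factors bring an arbitrary permutation into such a stabiliser.

\begin{prop}\label{prop:upper}
\(\cgw(\Sym(\N))\leq 7\).
\end{prop}

\begin{proof}
We work with the countably infinite set \(X=\{(i,j)\in\N^2\mid i\leq j\}\). Its
\emph{rows} (\(i\) fixed) are infinite and its \emph{columns} (\(j\) fixed) are
finite. Let \(H\) and \(V\) be slide groups of the rows and of the columns,
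respectively, and let \(S\) be the pointwise stabiliser of the moiety
\(\{(i,i)\mid i\in\N\}\).

Let \(g\in\Sym(X)\). The preimage under \(g\) of each row is infinite, and so
meets infinitely many columns. We can thus choose points \(y_0,y_1,\ldots\),
lying in columns \(j_0<j_1<\cdots\), such that \(y_ig\) is in row \(i\). Since
\(j_i\geq i\), we have \((i,j_i)\in X\). There are now \(h,h'\in H\) and
\(v\in V\) such that, for all \(i\),
\[(i,i)\overset{h}{\longmapsto}(i,j_i)\overset{v}{\longmapsto}y_i
\overset{g}{\longmapsto}y_ig\overset{h'}{\longmapsto}(i,i).\]
So \(hvgh'\in S\), and therefore \(\Sym(X)=VHSH\). By Lemma~\ref{lem:swindle},
we may replace \(S\) by a product of four abelian subgroups.
\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:upper} together give our main
result.

\begin{thmA}
\(4\leq \cgw(\Sym(\N))\leq 7\).
\end{thmA}

\section{Larger Symmetric Groups}\label{sec:larger}

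Lemmas~\ref{lem:diagonal} and~\ref{lem:swindle} hold for all infinite
cardinalities, so for Theorem B we need only replace the triangular grid. We
use the two-colouring argument familiar from the switching networks of Bene\v{s}
\cite{Benes}; see \cite{Salo} for related row and column decompositions.

\begin{thmB}
\(\cgw(\Sym(X))\leq 8\) for every infinite set \(X\).
\end{thmB}

\begin{proof}
Partition \(X\) into pairs, let \(T\) be a slide group of this partition, and
let \(D\) consist of one point from each pair. Then \(D\) is a moiety. Let \(S\)
be its pointwise stabiliser, and take \(H\) and \(V\) from
Lemma~\ref{lem:diagonal} with \(Y=D\) and \(Z=X\setminus D\).

Let \(g\in\Sym(X)\). The pairs form a perfect matching on \(X\), and so do their
preimages under \(g\). Any cycle in the union of two matchings alternates
between them, so this union is a bipartite graph. If \(E\) is one side of a
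bipartition, then each of \(E\) and \(Eg\) contains exactly one point of every
pair. Hence \(Dt=E\) and \(Egt'=D\) for some \(t,t'\in T\). Now \(tgt'\)
permutes \(D\), so it agrees on \(D\) with some \(w\in HV\), and
\(w^{-1}tgt'\in S\). Thus \(\Sym(X)=THVST\), and Lemma~\ref{lem:swindle}
completes the proof.
\end{proof}

\begin{remark}
The proof of Theorem A also gives \(4\leq\cgw(\Sym(\kappa))\leq7\) for every
uncountable regular cardinal \(\kappa\). Replace \(\N\) by \(\kappa\), and read
`finite', `infinite' and `countable' as `of size less than \(\kappa\)', `of size
\(\kappa\)' and `of size at most \(\kappa\)'. By regularity, a union of fewer
than \(\kappa\) sets of size less than \(\kappa\) has size less than \(\kappa\),
which is what Lemmas~\ref{lem:index} and~\ref{lem:nowhere} require. The
recursions in Propositions~\ref{prop:baire} and~\ref{prop:upper} now have length
\(\kappa\). Regularity allows us to take unions at limit stages in the first,
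and in the second it ensures that the columns chosen before any given stage are
bounded below \(\kappa\).
\end{remark}

\section{Further questions}

Elliott and Levine ask for the exact value of \(\cgw(\Sym(\N))\), and Theorem A
leaves four candidates.

\begin{question}
Which of \(4\), \(5\), \(6\) and \(7\) is \(\cgw(\Sym(\N))\)?
\end{question}

Our bounds for regular and singular cardinals differ, but we know of no reason
why the widths themselves should.

\begin{question}
Is \(\cgw(\Sym(X))\) the same for all infinite sets \(X\)?
\end{question}

\begin{thebibliography}{9}

\bibitem{Abert}
M. Ab\'ert, \emph{Symmetric groups as products of abelian subgroups}, Bull.
London Math. Soc. \textbf{34} (2002), 451--456.

\bibitem{AbertKeleti}
M. Ab\'ert and T. Keleti, \emph{Shuffle the plane}, Proc. Amer. Math. Soc.
\textbf{130} (2002), 549--553.

\bibitem{Benes}
V. E. Bene\v{s}, \emph{Mathematical theory of connecting networks and telephone
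traffic}, Academic Press, New York, 1965.

\bibitem{CarterKeller}
D. Carter and G. Keller, \emph{Bounded elementary generation of
\(\operatorname{SL}_n(\mathcal{O})\)}, Amer. J. Math. \textbf{105} (1983),
673--687.

\bibitem{EL}
L. Elliott and A. Levine, \emph{Commutative decomposition of infinite symmetric
groups and transformation monoids}, arXiv:2605.14862 (2026).

\bibitem{Ito}
N. It\^o, \emph{\"Uber das Produkt von zwei abelschen Gruppen}, Math. Z.
\textbf{62} (1955), 400--401.

\bibitem{Salo}
V. Salo, \emph{Alternation diameter of a product object}, arXiv:1901.03613
(2019).

\bibitem{Seress}
\'A. Seress, \emph{A product decomposition of infinite symmetric groups}, Proc.
Amer. Math. Soc. \textbf{131} (2003), 1681--1685.

\end{thebibliography}

\end{document}
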